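\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title{A short proof of the classification of $\ZZ$-graded simple rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Graded ring, simple ring, generalized Weyl algebra, Morita equivalence}

\begin{document}

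\begin{abstract}
Bell and Rogalski classified, under several additional hypotheses, the simple $\ZZ$-graded domains whose graded quotient ring is a skew Laurent ring over a field. We give a short proof of their theorem. Each prime ideal of the degree zero part determines a partition of the integers, simplicity forces this partition to have at most two parts, and the ring is then read off by localization. The argument needs no assumption on the characteristic, on finite generation, or on integral closure. We also recover the classification in Gelfand-Kirillov dimension 2.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero the first Weyl algebra is a simple domain, and it carries a $\ZZ$-grading whose degree zero part is commutative. Many of Bavula's generalized Weyl algebras \cite{Ba} share these features. Bell and Rogalski \cite{BR} discovered that, in any dimension, simple rings of this kind are governed by a very small amount of data: a commutative ring, an automorphism, and two ideals. Their work underlies the description of graded module categories by Ferraro, Gaddis and Won \cite{FGW}, and the rings they introduced have been studied further by Gaddis, Rosso and Won \cite{GRW}. The purpose of this paper is to give a short and elementary proof of their classification.

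We begin with the terminology of \cite{BR}. A $\ZZ$-graded Ore domain $A$ is \emph{birationally commutative} if inverting its nonzero homogeneous elements produces a ring $Q_{\rm gr}(A)=K[t,t^{-1};\sigma]$, where $K$ is a field, $\deg t=1$, and $ta=\sigma(a)t$ for $a\in K$. An automorphism $\sigma$ of a commutative noetherian domain $R$ acts on $X=\spec R$. It is \emph{wild} if $\emptyset$ and $X$ are the only closed sets that it maps onto themselves. A closed set $Z$ is \emph{lonely} if its translates $\sigma^l(Z)$, $l\in\ZZ$, are pairwise disjoint. For such a $Z$ and ideals $H,J$ with $V(HJ)\subseteq Z$, put
\[
B(Z,H,J)=\bigoplus_{n>0}\sigma^{-1}(H)\cdots\sigma^{-n}(H)\,t^{-n}\ \oplus\ R\ \oplus\ \bigoplus_{n>0}J\sigma(J)\cdots\sigma^{n-1}(J)\,t^n .
\]
An invertible fractional ideal $M$ of $R$ determines invertible fractional ideals $M_n$, $n\in\ZZ$, by the rules $M_1=M$ and $M_{m+n}=M_m\sigma^m(M_n)$. If $A_0=R$, the ring $A^M=\bigoplus_n M_nA_n$ is called a \emph{twist} of $A$ (a $\operatorname{Pic}(X)$-twist in \cite{BR}). Finally, a \emph{graded Morita equivalence} is a Morita equivalence given by graded bimodules.

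\begin{theorem}[Theorem~\ref{thm:class}]\label{thm:main}
Let $A$ be a simple, birationally commutative $\ZZ$-graded Ore domain with $Q_{\rm gr}(A)=K[t,t^{-1};\sigma]$. Assume that $R=A_0$ is noetherian and that $R[1/f]$ is regular for some nonzero $f\in R$.

Then $R$ is regular, $\sigma(R)=R$, and $\sigma$ is wild on $\spec R$. Some twist of $A$ is graded Morita equivalent to a ring $B(Z,H,J)$ with $Z$ lonely, and $A$ and $B(Z,H,J)$ have equivalent categories of graded modules.
\end{theorem}

Theorem~\ref{thm:class} also describes the twist itself, and it contains all the conclusions of \cite[Theorems 1.3 and 4.10]{BR}. Those results assume that the singular locus of $\spec R$ is closed. This implies our assumption, since the generic point is regular. They also assume that $A$ is an algebra over an algebraically closed field $k$, that it is generated by finitely many of its graded pieces, that the integral closure of $R$ is a finite $R$-module, and that $\cha k=0$ or $\trdeg(K/k)=1$. None of these four conditions is needed. That the last one should be unnecessary was suggested in \cite[Remark 4.2]{BR}.

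The result which motivated \cite{BR} follows quickly. Recall that the \emph{generalized Weyl algebra} $R(\sigma,f)$ is generated by $R$, $x$ and $y$, subject to $xr=\sigma(r)x$ and $yr=\sigma^{-1}(r)y$ for $r\in R$, $yx=f$, and $xy=\sigma(f)$.

\begin{theorem}[{\cite[Theorem 1.1]{BR}}]\label{thm:GK2}
Let $A$ be a finitely generated simple $\ZZ$-graded domain over an algebraically closed field $k$, with $\GK A=2$ and $A_n\neq0$ for all $n$. Then $Q_{\rm gr}(A)=k(u)[t,t^{-1};\sigma]$, where either
\begin{enumerate}
\item[(A)] $\cha k=0$, $\sigma(u)=u+1$ and $A_0=k[u]$; or
\item[(B)] $\sigma(u)=\rho u$ for some $\rho\in k^\times$ of infinite order, and $A_0=k[u,u^{-1}]$.
\end{enumerate}
Moreover, $A$ is graded Morita equivalent to some $A_0(\sigma,f)$, where no $\sigma$-orbit contains two distinct roots of $f$.
\end{theorem}

To our knowledge the only earlier proof of the classification is the original one. It records the orders of vanishing of each $A_n$ along the orbit of a point. Bell's Skolem-Mahler-Lech theorem \cite{Be} is used to show that these form a finite cycle, and the Artin-Stafford theory of divisor sequences \cite{AS} to find the eventual shape of the cycles. Further combinatorial arguments handle the remaining degrees and recover the ideals from their supports. The Morita equivalences then come from computing endomorphism rings.

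We use none of these tools. Instead we attach to each prime of $R$ an equivalence relation on $\ZZ$. Simplicity says that no class is finite, and a minimal counterexample argument shows that there are at most two classes (Proposition~\ref{prop:two}). After a twist, the localization of $A$ at a prime is therefore described by just two ideals, and these are the localizations of $H$ and $J$, up to translation. The Morita bimodules are given by the same formula as the rings. Apart from Morita's theorem, the proof of Theorem~\ref{thm:main} relies only on textbook commutative algebra: primes of a noetherian ring satisfy the descending chain condition, and a regular domain is integrally closed with invertible height one primes \cite[Theorems 13.5, 19.4, 20.3]{Ma}.

Several ideas are borrowed. The rings, the twists and the overall order of the argument are from \cite{BR}, as is the idea of applying simplicity to the degree zero part of an ideal \cite[Lemma 4.3]{BR}. Our doubly indexed notation is that of $\ZZ$-algebras; see \cite{Si1}. The equivalence classes are analogues of the intervals between ``breaks'' in the theory of weight modules \cite{Ba,DGO}, and of the equivalence classes of weights in \cite{MV}. For rings already of the form $B(Z,H,J)$, the fact that a finite interval obstructs simplicity is used in \cite[Proposition 2.3]{GRW}. Related Morita equivalences for generalized Weyl algebras appear in \cite{Sh,Si2}.

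The hypothesis on $R$ in Theorem~\ref{thm:main} is implied by the conclusion, and Example~\ref{ex:hochster} shows that it cannot simply be omitted. We do not know whether it holds automatically when $A$ is a finitely generated algebra over a field. We also do not revisit the separate results of \cite{BR} on minimal GK-dimension in higher transcendence degree, or on lonely subsets of tori.

\section{Some Morita equivalent $\ZZ$-graded rings}
\label{sec:rings}

In this section we write down the rings that occur in the classification, together with the bimodules that relate them.

The following notation is used throughout. For a graded additive subgroup $P=\bigoplus_n W_nt^n$ of $K[t,t^{-1};\sigma]$, set
\[
P_{ij}=t^iP_{j-i}t^{-j}=\sigma^i(W_{j-i})\subseteq K\qquad(i,j\in\ZZ).
\]
Then $\sigma(P_{ij})=P_{i+1,j+1}$, and every family of subgroups of $K$ with this property comes from a unique $P$. Products are computed as for matrices:
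\begin{equation}\label{eq:matrix}
(PP')_{ij}=\sum_{n\in\ZZ}P_{in}P'_{nj}.
\end{equation}
For the rest of the section, $R$ is a noetherian domain with fraction field $K$, and $\sigma(R)=R$.

\begin{definition}
A \emph{cut} is a subset $S\subseteq\ZZ$ which contains all $n\gg0$ and no $n\ll0$.
\end{definition}

Cuts are also known as Maya diagrams. Any two cuts have finite symmetric difference. The translates $S+l$ of a cut are distinct, since they have distinct least elements.

\begin{definition}\label{def:P}
Let $Z\subseteq\spec R$ be lonely, and suppose that it is the disjoint union of closed sets $Z^{(1)},\dots,Z^{(m)}$. Fix ideals $H_a,J_a$ with $V(H_aJ_a)\subseteq Z^{(a)}$. For $m$-tuples of cuts $\bS=(S_a)$ and $\bS'=(S'_a)$, define $P(\bS,\bS')\subseteq R[t,t^{-1};\sigma]$ by
\begin{equation}\label{eq:P}
P(\bS,\bS')_{ij}=\prod_{\substack{(a,l):\\ i\notin S_a+l,\ j\in S'_a+l}}\sigma^l(J_a)\ \cdot\prod_{\substack{(a,l):\\ i\in S_a+l,\ j\notin S'_a+l}}\sigma^l(H_a).
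\end{equation}
Both products are finite, and applying $\sigma$ replaces $(i,j)$ by $(i+1,j+1)$, as required. When $m=1$ we write $B(S,H,J)$ for $P(S,S)$.
\end{definition}

The ideals $\sigma^l(H_aJ_a)$ belonging to different pairs $(a,l)$ are comaximal. Hence $P(\bS,\bS)=\bigcap_aB(S_a,H_a,J_a)$. If every $S_a$ is the cut $\{1,2,3,\dots\}$, then \eqref{eq:P} gives $P(\bS,\bS)=B(Z,\prod_aH_a,\prod_aJ_a)$.

\begin{remark}\label{rem:dictionary}
The rings $B(S,H,J)$ are the rings $B(G,H,J)$ of \cite[Definition 2.9]{BR}. There $G$ is a ``pleasantly alternating cycle,'' that is, a finitely supported sequence $(g_l)_{l\in\ZZ}$ whose nonzero terms read $1,-1,\dots,-1,1$. Such sequences correspond bijectively to cuts by $g_l=\chi(1-l)-\chi(-l)$, where $\chi$ is the indicator function of $S$. By telescoping, the cycle called $G_n$ in \cite{BR} has coefficients $\chi(n-l)-\chi(-l)$. A coefficient $1$ contributes the factor $\sigma^l(J)$ in degree $n$ and a coefficient $-1$ contributes $\sigma^l(H)$, exactly as in \eqref{eq:P}.
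\end{remark}

\begin{proposition}\label{prop:morita}
For fixed $Z^{(a)},H_a,J_a$, the groups $P(\bS,\bS)$ are rings, and they are all graded Morita equivalent.
\end{proposition}

\begin{proof}
Fix $n$. A factor of $P(\bS,\bS'')_{ij}$ with index $(a,l)$ is also a factor of $P(\bS,\bS')_{in}$ or of $P(\bS',\bS'')_{nj}$, the choice depending on whether $n\in S'_a+l$. By \eqref{eq:matrix},
\[
P(\bS,\bS')P(\bS',\bS'')\subseteq P(\bS,\bS'').
\]
Since $P(\bS,\bS)_{00}=R$, each $P(\bS,\bS)$ is a ring, and $P(\bS,\bS')$ and $P(\bS',\bS)$ form a graded Morita context between $P(\bS,\bS)$ and $P(\bS',\bS')$. By Morita's theorem \cite[\S3.5]{MR}, the context is an equivalence if both of its multiplication maps are onto. By symmetry it suffices to show that $1\in P(\bS,\bS')P(\bS',\bS)$.

A prime $p$ of $R$ contains $\sigma^l(H_aJ_a)$ for at most one pair $(a,l)$. If there is such a pair, choose $n$ so that $n\in S'_a+l$ if and only if $0\in S_a+l$; otherwise take any $n$. Then no factor of $P(\bS,\bS')_{0n}P(\bS',\bS)_{n0}$ lies in $p$. Thus the ideal $\sum_nP(\bS,\bS')_{0n}P(\bS',\bS)_{n0}$ lies in no prime, and so it equals $R$.
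\end{proof}

We finish the section with twists. For an invertible fractional ideal $M$, put $M_{ij}=\sigma^i(M_{j-i})$. Then $M_{ii}=R$, $M_{i,i+1}=\sigma^i(M)$, $M_{ij}M_{jl}=M_{il}$, and $(A^M)_{ij}=M_{ij}A_{ij}$. The next fact is part of \cite[Lemma 3.10]{BR}; we include the proof.

\begin{lemma}\label{lem:twist}
If $A$ is a graded subring of $K[t,t^{-1};\sigma]$ with $A_0=R$, then $A$ and $A^M$ have equivalent categories of graded right modules, and likewise of graded left modules.
\end{lemma}

\begin{proof}
Let $x\in A_{ij}$ act on the degree $i$ part of a module as $t^{-i}xt^j$. In this way a graded right $A$-module is the same as a family of $R$-modules $V_i$ with associative, unital, $R$-linear maps $V_i\otimes_RA_{ij}\to V_j$. As $M_{ij}A_{ij}\cong M_{ij}\otimes_RA_{ij}$, the modules $V_i\otimes_RM_{0i}$ form such a family for $A^M$, by the rule $(v\otimes c)(c'x)=vx\otimes cc'$ for $c'\in M_{ij}$. The same construction with $M^{-1}$ is an inverse functor. Left modules are treated symmetrically.
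\end{proof}

\section{Local properties of simple $\ZZ$-graded rings}
\label{sec:local}

We now start from an abstract simple ring and study it one prime at a time. The following is assumed throughout this section.

\begin{hypothesis}\label{hyp}
The ring $A$ is a simple $\ZZ$-graded Ore domain with $Q_{\rm gr}(A)=K[t,t^{-1};\sigma]$ for a field $K$. The ring $R=A_0$ is noetherian, and $R[1/f]$ is regular for some nonzero $f\in R$.
\end{hypothesis}

We have $A_{ii}=\sigma^i(R)$ and $A_{ij}A_{jl}\subseteq A_{il}$. Since $K$ is commutative,
\[
T_{ij}=A_{ij}A_{ji}=T_{ji}
\]
is an ideal of both $\sigma^i(R)$ and $\sigma^j(R)$. Simplicity enters only through the next lemma, whose proof does not use the assumptions on $R$.

\begin{lemma}\label{lem:simple}
All the $A_{ij}$ are nonzero, and $K$ is the fraction field of $R$. For every nonzero $f\in R$,
\begin{equation}\label{eq:simple}
R=\sum_{n\in\ZZ}\sigma^n(f)\,T_{0n}.
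\end{equation}
\end{lemma}

\begin{proof}
The set $\{n:A_n\ne0\}$ is closed under addition and generates the group $\ZZ$. It has elements of both signs, as otherwise $\bigoplus_{n\ne0}A_n$ would be a nonzero proper ideal. So it is all of $\ZZ$. An element of $K$ has the form $xy^{-1}$ with $x,y\in A_n$, and this equals $(xz)(yz)^{-1}$ for any nonzero $z\in A_{-n}$. Finally, \eqref{eq:simple} is the degree zero part of the equation $A=AfA$.
\end{proof}

\begin{proposition}\label{prop:R}
The ring $R$ is regular and $\sigma(R)=R$. No nonzero proper ideal of $R$ is fixed by a positive power of $\sigma$. In particular, $\sigma$ is wild.
\end{proposition}

\begin{proof}
Choose $f\neq0$ with $R[1/f]$ regular, and let $p$ be a prime of $R$. By \eqref{eq:simple} there are $n\in\ZZ$ and $a\in T_{0n}$ with $g=\sigma^n(f)a\notin p$. The element $g$ lies in a common ideal of $R$ and $\sigma^n(R)$, so $R[1/g]=\sigma^n(R)[1/g]$. The latter is a localization of the regular ring $\sigma^n(R[1/f])$. Hence $R_p$ is regular.

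It follows that $R$ is integrally closed. Multiplication by $\sigma^n(R)$ preserves the nonzero finitely generated ideal $T_{0n}$ of $R$, so $\sigma^n(R)\subseteq R$. Taking $n=\pm1$ gives $\sigma(R)=R$.

If $I\neq0$ and $\sigma^d(I)=I$ with $d>0$, then $I'=I\sigma(I)\cdots\sigma^{d-1}(I)$ is nonzero and fixed by $\sigma$. Applying \eqref{eq:simple} to a nonzero element of $I'$ gives $R\subseteq I'\subseteq I$.
\end{proof}

Thus the $A_{ij}$ are fractional ideals of $R$, and the $T_{ij}$ are nonzero ideals. We come to the central definition.

\begin{definition}
For a prime $p$ of $R$, write $i\sim_pj$ if $T_{ij}\not\subseteq p$. This is an equivalence relation on $\ZZ$, because $T_{ii}=R$, $T_{ij}=T_{ji}$ and $T_{ij}T_{jl}\subseteq T_{il}$. Its classes are the \emph{$p$-classes}.
\end{definition}

\begin{lemma}\label{lem:classes}
Let $p$ and $q$ be primes of $R$.
\begin{enumerate}
\item The $\sigma(p)$-classes are the sets $C+1$, where $C$ is a $p$-class.
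\item If $q\subseteq p$, then every $q$-class is a union of $p$-classes.
\item Every $p$-class is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\sigma(T_{ij})=T_{i+1,j+1}$, and (2) is immediate. For (3), suppose that $C$ is a finite $p$-class. Then $p\ne0$, and by (1) we may assume that $0\in C$. Choose a nonzero $f\in\prod_{n\in C}\sigma^{-n}(p)$. Then $\sigma^n(f)\in p$ for $n\in C$, while $T_{0n}\subseteq p$ for $n\notin C$. This contradicts \eqref{eq:simple}.
\end{proof}

\begin{proposition}\label{prop:two}
For each prime $p$ of $R$, either $\ZZ$ is a single $p$-class, or there are exactly two $p$-classes, namely a cut $S_p$ and its complement. Up to translation, only finitely many cuts occur.
\end{proposition}

\begin{proof}
Call $i$ a \emph{break} of $p$ if $i\not\sim_pi+1$, that is, if $\sigma^i(T_{01})\subseteq p$. Let $\mathcal Q$ be the finite set of primes minimal over $T_{01}$. Then $i$ is a break of $p$ if and only if $\sigma^i(q)\subseteq p$ for some $q\in\mathcal Q$.

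Suppose that $p$ has finitely many breaks. Then one class contains all $n\gg0$ and one class contains all $n\ll0$. Any other class would be finite, so there is none. Hence the first assertion holds for $p$.

Now suppose that some prime has infinitely many breaks, and choose $p$ minimal with this property. As $\mathcal Q$ is finite, there are $q\in\mathcal Q$ and $i\ne j$ with $\sigma^i(q)\subseteq p$ and $\sigma^j(q)\subseteq p$. These two primes are distinct by Proposition~\ref{prop:R}, so one of them is properly contained in $p$. That prime, and hence also its translate $q$, has finitely many breaks. Since $0$ is a break of $q$, the previous paragraph provides a cut $S_q$. By Lemma~\ref{lem:classes}(1) and (2), both $S_q+i$ and $S_q+j$ are unions of $p$-classes, and so is their symmetric difference. But this set is finite and nonempty, contradicting Lemma~\ref{lem:classes}(3).

Finally, a prime $p$ with two classes has a break, and so contains some $\sigma^i(q)$ with $q\in\mathcal Q$. The cut $S_q+i$ is then a union of $p$-classes, which forces $S_p=S_q+i$.
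\end{proof}

The first use of this result is to produce the twist. The limit in the proof is the usual recipe for a Busemann function.

\begin{proposition}\label{prop:integral}
Some twist of $A$ is contained in $R[t,t^{-1};\sigma]$.
\end{proposition}

\begin{proof}
Let $p$ be a height one prime with valuation $v_p$, and let $d_{ij}=v_p(A_{ij})$ be the least value of $v_p$ on $A_{ij}$. Then $d_{il}\le d_{ij}+d_{jl}$. If $n\sim_pn'$, then $d_{nn'}+d_{n'n}=0$, and this forces $d_{in'}=d_{in}+d_{nn'}$ for every $i$. All large integers lie in one $p$-class, so
\[
e_{ij}(p)=d_{in}-d_{jn}\qquad(n\gg0)
\]
does not depend on $n$. Clearly
\[
e_{ij}(p)+e_{jl}(p)=e_{il}(p),\qquad -d_{ji}\le e_{ij}(p)\le d_{ij},\qquad e_{i+1,j+1}(\sigma(p))=e_{ij}(p).
\]
The inequalities show that $e_{01}(p)=0$ for all but finitely many $p$. Since $R$ is regular, $M=\prod_pp^{-e_{01}(p)}$ is an invertible fractional ideal. The two equalities give $v_p(M_{ij})=-e_{ij}(p)$, and so $v_p(M_{ij}A_{ij})\ge0$ for every $p$ of height one. As $R$ is integrally closed, $M_{ij}A_{ij}\subseteq R$.
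\end{proof}

\section{Classification in the birationally commutative case}
\label{sec:class}

It remains to assemble the local information. The following statement includes Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:class}
Let $A$ satisfy Hypothesis~\ref{hyp}. Then $R$ is regular, $\sigma(R)=R$, $\sigma$ is wild, and some twist of $A$ lies in $R[t,t^{-1};\sigma]$. Let $A'$ be any such twist. There are a lonely set $Z$ with connected components $Z^{(1)},\dots,Z^{(m)}$, cuts $S_a$, and ideals $H_a,J_a$ with $V(H_aJ_a)=Z^{(a)}$, such that
\[
A'=\bigcap_{a=1}^mB(S_a,H_a,J_a).
\]
The ring $A'$ is graded Morita equivalent to $B(Z,H,J)$, where $H=\bigcap_aH_a$ and $J=\bigcap_aJ_a$. The rings $A$ and $B(Z,H,J)$ have equivalent categories of graded modules.
\end{theorem}

\noindent We allow $m=0$, in which case $A'=R[t,t^{-1};\sigma]$ and $H=J=R$.

\begin{proof}
The first sentence is Propositions~\ref{prop:R} and~\ref{prop:integral}. The $A'_{ij}$ are ideals of $R$, and $A'_{ij}A'_{ji}=T_{ij}$ because $M_{ij}M_{ji}=R$. So $(A'_{ij})_p=R_p$ whenever $i\sim_pj$. From $A'_{i'i}A'_{ij}A'_{jj'}\subseteq A'_{i'j'}$ we conclude that
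\begin{equation}\label{eq:local}
(A'_{ij})_p\ \text{depends only on the $p$-classes of $i$ and $j$.}
\end{equation}

Let $\mathcal S$ be the set of cuts which occur in Proposition~\ref{prop:two}. For $S\in\mathcal S$, define
\[
Z_S=\{p:S_p=S\},\qquad J_S=\sum_{i\notin S,\ j\in S}A'_{ij},\qquad H_S=\sum_{i\notin S,\ j\in S}A'_{ji}.
\]
Translating $S$ by $l$ applies $\sigma^l$ to each of these. If $p\in Z_S$, then \eqref{eq:local} gives $(J_S)_p=(A'_{ij})_p$ and $(H_S)_p=(A'_{ji})_p$ for all $i\notin S$ and $j\in S$. In particular $(H_SJ_S)_p=(T_{ij})_p\ne R_p$. If $p\notin Z_S$, then $S$ is not a union of $p$-classes, by Proposition~\ref{prop:two}. So $i\sim_pj$ for some $i\notin S$ and $j\in S$, and $(J_S)_p=(H_S)_p=R_p$. Thus $Z_S=V(H_SJ_S)$ is closed, and
\begin{equation}\label{eq:formula}
A'_{ij}=\prod_{\substack{S\in\mathcal S:\\ i\notin S,\ j\in S}}J_S\ \cdot\prod_{\substack{S\in\mathcal S:\\ i\in S,\ j\notin S}}H_S .
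\end{equation}
Indeed, the products are finite since $\mathcal S$ consists of the translates of finitely many cuts. The two sides agree at each prime $p$, because only $S=S_p$ can contribute there.

Choose one cut from each translation orbit in $\mathcal S$, and let $Z$ be the union of the corresponding finitely many sets $Z_S$. Every member of $\mathcal S$ is uniquely of the form $S+l$ with $S$ a chosen cut, and different cuts give disjoint sets $Z_S$. Hence $Z$ is lonely. Each connected component $Z^{(a)}$ of $Z$ lies in $Z_S$ for just one chosen cut $S$, which we call $S_a$. By the Chinese remainder theorem, for each chosen $S$ we can write $H_S=\prod_{S_a=S}H_a$ and $J_S=\prod_{S_a=S}J_a$ with $V(H_aJ_a)=Z^{(a)}$.

Now \eqref{eq:formula} is exactly \eqref{eq:P}, with $\bS'=\bS=(S_a)$. Therefore $A'=P(\bS,\bS)=\bigcap_aB(S_a,H_a,J_a)$. By Proposition~\ref{prop:morita} we may replace every $S_a$ by $\{1,2,3,\dots\}$ without changing the graded Morita class, and the resulting ring is $B(Z,H,J)$. The last assertion follows from Lemma~\ref{lem:twist}.
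\end{proof}

\begin{example}\label{ex:hochster}
Some regularity assumption is needed. Following Hochster \cite{Ho}, localize $k[x_i^2,x_i^3:i\in\ZZ]$ at the complement of the union of the primes $(x_i^2,x_i^3)$. The result is a noetherian domain $R$ whose nonzero primes are the extensions of these, and it is singular at each of them. The shift $\sigma(x_i)=x_{i+1}$ is wild and has infinite order. So $R[t,t^{-1};\sigma]$ is simple \cite[Theorem 1.8.5]{MR}, although its degree zero part is not regular.
\end{example}

\section{Simple $\ZZ$-graded domains of GK-dimension 2}
\label{sec:GK2}

In this last section we deduce Theorem~\ref{thm:GK2}. As in \cite{BR}, we need a theorem of Artin and Stafford \cite[Theorems 0.1 and 1.15]{AS} to know that the ring is birationally commutative. It states that if a finitely generated connected $\mathbb N$-graded domain over an algebraically closed field $k$ has GK-dimension $2$, then the degree zero part of its graded quotient ring is a finitely generated field of transcendence degree $1$ over $k$. The reduction to this theorem in the first paragraph below follows \cite[Lemma 3.1]{BR}.

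\begin{proof}[Proof of Theorem~\ref{thm:GK2}]
Domains of finite GK-dimension are Ore \cite[Proposition 4.13]{KL}, so $Q_{\rm gr}(A)=K[t,t^{-1};\sigma]$ for a division ring $K$. We may take $t\in A_1$. Here $K\ne k$, since $\GK A>1$. Let $x_1,\dots,x_r$ be homogeneous generators of $A$. For large $e$, the subalgebra $E=k\langle t,x_1t^e,\dots,x_rt^e\rangle$ is connected $\mathbb N$-graded and has the same graded quotient ring. As $K\neq k$, some $E_n$ contains linearly independent elements $x,y$. For a finite-dimensional subspace $0\neq W\subseteq E$ we have $xW\ne yW$, since otherwise $x^{-1}y$ would have an eigenvector in $W$. Hence $\dim E_{jn}>j$ for all $j\geq 0$, and $\GK E=2$. By the Artin-Stafford theorem, $K$ is the function field of a smooth projective curve $C$.

By Lemma~\ref{lem:simple}, $R=A_0$ contains a finitely generated subalgebra $R'$ with fraction field $K$. The Krull-Akizuki theorem \cite[Theorem 11.7]{Ma} says that every ring between a one-dimensional noetherian domain and its fraction field is noetherian, so $R$ is noetherian. Choose $0\neq f\in R'$ with $R'[1/f]$ Dedekind. Every local ring of $R[1/f]$ contains a discrete valuation ring of $K$, and so is that ring or $K$. Thus Hypothesis~\ref{hyp} holds, and Theorem~\ref{thm:class} applies.

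Let $\Sigma\subseteq C$ be the set of points at which some element of $R$ has a pole. It is nonempty, and since $R$ is integrally closed, $R$ consists of all functions whose poles lie in $\Sigma$. We claim that $\Sigma$ is the set of $\sigma$-periodic points. A periodic point outside $\Sigma$ would define a nonzero periodic prime of $R$, contrary to Proposition~\ref{prop:R}. Conversely, suppose that $w\in R$ has a pole on an infinite orbit. Write the valuations of that orbit as $v_l=v_0\circ\sigma^{-l}$, numbered so that $v_0(w)<0\le v_l(w)$ for all $l>0$. The elements $\sigma^i(w)^a$ with $i\ge0$ and $a\ge1$ are linearly independent over $k$: in a relation, the term with $(i,a)$ lexicographically largest would have smaller $v_i$-value than every other term. So the monomials $t^iw^at^j=\sigma^i(w)^at^{i+j}$ with $i,j\ge0$ and $a\ge1$ are linearly independent elements of $A$. This gives $\GK A\ge3$, and the claim follows.

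The automorphism $\sigma$ has infinite order. Otherwise $A$ would be a simple PI domain, hence a division ring by Kaplansky's theorem, whereas $1+t$ is not invertible. On a curve of positive genus only finitely many automorphisms fix a given point, so $C=\mathbb P^1$. In a suitable coordinate, either $\sigma(u)=u+1$ and $\cha k=0$, or $\sigma(u)=\rho u$ with $\rho$ of infinite order. Accordingly $\Sigma$ is $\{\infty\}$ or $\{0,\infty\}$, and we are in case (A) or case (B).

In both cases $R$ is a principal ideal domain. The twist of $A$ by $cR$ is the image of $A$ under the automorphism $t\mapsto ct$ of $K[t,t^{-1};\sigma]$. So $A$ itself is graded Morita equivalent to a ring $B=B(Z,hR,gR)$. Put $x=gt$, $y=t^{-1}h$ and $f=\sigma^{-1}(gh)$. These satisfy the relations of $R(\sigma,f)$. The elements $1,x^n,y^n$ with $n\geq 1$ span $R(\sigma,f)$ over $R$ and form an $R$-basis of $B$, so $B\cong R(\sigma,f)$. The roots of $f$ lie in a translate of the lonely set $Z$, so no orbit contains two of them.
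\end{proof}

\end{document}
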